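\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf a}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bx}{Box}

\begin{document}

\title{The threshold for saturated Newton polytopes of Kronecker products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monical, Tokcan and Yong conjectured that the Kronecker product $s_\la*s_\mu$ of two Schur functions always has a saturated Newton polytope. We prove this whenever there are at most three variables or one of the partitions has at most three rows. We then disprove the conjecture, both in four variables and for a partition with four rows. We also show that deciding whether a given monomial appears in $s_\la*s_\mu$ is \textsf{NP}-complete, which answers a question of Panova and Zhao.
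\end{abstract}

\maketitle

\section{Introduction}

The Kronecker coefficient $g(\la,\mu,\nu)$ is the multiplicity of the irreducible $S_n$-module $\mathbb S_\nu$ in $\mathbb S_\la\otimes\mathbb S_\mu$. No positive combinatorial rule for these numbers is known, and it is \textsf{NP}-hard to decide whether one of them vanishes~\cite{IMW}. One can hope for more structure after passing from the Schur basis to monomials, where the natural question is one of convexity.

\begin{Def}[\cite{MTY}]
For a polynomial $f(x_1,\dots,x_k)$, let $M_k(f)\subset\ZZ^k$ be the set of exponent vectors of its monomials, and let $N_k(f)$ be the convex hull of $M_k(f)$. Then $f$ has a \emph{saturated Newton polytope} (SNP) if $M_k(f)=N_k(f)\cap\ZZ^k$. A symmetric function has SNP if its specialization to $k$ variables has SNP for every $k$.
\end{Def}

\subsection{SNP for the Kronecker product}
Write $s_\la*s_\mu=\sum_\nu g(\la,\mu,\nu)s_\nu$.

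\begin{conj}[\cite{MTY}]\label{conj}
For all $\la,\mu\vdash n$, the function $s_\la*s_\mu$ has SNP.
\end{conj}

Panova and Zhao~\cite{PZ} treated pairs with $\ell(\la)\le3$ and $\ell(\mu)\le2$. They proved SNP in three variables for all such pairs, and in any number of variables when $\la_1\ge\mu_1$. We show that a bound of three on just one of the three parameters is enough.

\begin{thm}\label{thm:main}
Let $\la,\mu\vdash n$. If $\min\{k,\ell(\la),\ell(\mu)\}\le3$, then $s_\la*s_\mu(x_1,\dots,x_k)$ has SNP.
\end{thm}

Since $s_\la*s_\mu=s_{\la'}*s_{\mu'}$, where the prime denotes conjugation, this also covers partitions with at most three columns. Neither the bound on the number of variables nor the bound on the length can be raised.

\begin{thm}\label{thm:counter}
Conjecture~\ref{conj} is false. Consider the partitions of $128$
\[
\rho=(30,26,22,17,15,10,6,2),\quad \kappa=(28,26,23,17,15,9,6,4),\quad \nu=(41,37,27,23).
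\]
\begin{enumerate}
\item[(a)] The product $s_{\rho'}*s_\kappa$ contains $x^{(40,38,28,22)}$ and $x^{(42,36,26,24)}$, but not $x^\nu$. So it fails to have SNP in $k$ variables for every $k\ge4$.
\item[(b)] The product $s_{\rho'}*s_\nu$, in which $\ell(\nu)=4$, fails to have SNP in eight variables.
\end{enumerate}
\end{thm}

The same construction settles an open problem from~\cite[\S7.2]{PZ}.

\begin{thm}\label{thm:np}
Given $\la,\mu$ and $\ba$ in unary, it is \textsf{NP}-complete to decide whether $x^\ba$ appears in $s_\la*s_\mu$.
\end{thm}

\subsection{Positivity implications}
Kronecker coefficients do not have the saturation property. Our proof shows that for three rows it does hold up to the dominance order $\succeq$.

\begin{cor}\label{cor:sat}
Let $\la,\mu,\nu\vdash n$, and suppose that one of them has at most three rows. If $g(p\la,p\mu,p\nu)>0$ for some $p\ge1$, then $g(\la,\mu,\tau)>0$ for some $\tau\succeq\nu$. This fails if ``three'' is replaced by ``four''.
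\end{cor}

\subsection{}
As in~\cite{PZ}, we express the presence of a monomial as the existence of an integer point in a polytope coming from Horn's problem. We analyze this polytope through Hermitian matrices instead of listing its inequalities. The idea of moving a fractional point along a cycle comes from the honeycomb arguments of Knutson--Tao~\cite{KT} and Karzanov~\cite{Kar}. The main new step, Lemma~\ref{lem:cut}, cuts such a cycle in two.

The counterexamples rest on the pyramid bounds of Manivel~\cite{Man}, Vallejo~\cite{Val} and B\"urgisser--Ikenmeyer~\cite{BI}. We make these bounds tight by the method of Ikenmeyer, Mulmuley and Walter~\cite{IMW}, which builds on~\cite{BDG}. Theorem~\ref{thm:np} is a direct adaptation of their argument. For recent work on the positivity of individual coefficients with a two-row partition, see~\cite{GF}.

\subsection{Paper outline}
Section~\ref{s:def} collects the tools. Theorems~\ref{thm:counter} and~\ref{thm:np} are proved in Section~\ref{s:counter}. Section~\ref{s:cycles} develops the rounding method. We apply it to three variables in Section~\ref{s:var} and to three rows in Section~\ref{s:rows}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{s:pos} derives the consequences for positivity, and Section~\ref{s:final} contains further remarks.

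\section{Definitions and tools}\label{s:def}

\subsection{The monomial expansion}
Let $c^\la_{\alpha^1\cdots\alpha^k}$ be the coefficient of $s_\la$ in $s_{\alpha^1}\cdots s_{\alpha^k}$. By \cite[\S4.1]{PZ}, the coefficient of $x^\ba$ in $s_\la*s_\mu$ is
\begin{equation}\label{eq:mon}
\sum_{\alpha^1\vdash a_1,\dots,\alpha^k\vdash a_k}c^\la_{\alpha^1\cdots\alpha^k}\,c^\mu_{\alpha^1\cdots\alpha^k}.
\end{equation}
The monomial $x^\ba$ appears in $s_\tau$ exactly when $\tau$ dominates the decreasing rearrangement of $\ba$. Hence, for Schur positive $f$,
\begin{equation}\label{eq:dom}
a_1\ge a_2,\quad t\ge0,\quad \ba+t(e_1-e_2)\in M_k(f)\quad\Longrightarrow\quad \ba\in M_k(f)
\end{equation}
for all $\ba\in\ZZ_{\ge0}^k$.

\subsection{Hermitian matrices}
Fix $N\ge\max\{3,\ell(\la),\ell(\mu)\}$ and pad partitions with zeros to length $N$. An \emph{array} is a tuple $z=(z^1,\dots,z^k)$ with $z^i\in\RR^N$. Its coordinates $z_p=z^i_j$ are indexed by \emph{positions} $p=(i,j)$, and $i$ is the \emph{color} of $p$. The \emph{weight} of $z$ is $(|z^1|,\dots,|z^k|)$, where $|z^i|=\sum_jz^i_j$. An array is \emph{sorted} if each $z^i$ is weakly decreasing.

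Let $H(\la)$ be the set of arrays $z$ for which there are Hermitian $N\times N$ matrices $A_0,\dots,A_k$ with $\sum_i A_i=0$, such that $-A_0$ has eigenvalues $\la$ and $A_i$ has eigenvalues $z^i$ for $i\ge1$. We say that this tuple \emph{realizes} $z$. The set $H(\la)$ is closed, and it is invariant under permuting the entries of each color.

\begin{thm}[\cite{Kly,KT}, see also~\cite{Ful}]\label{thm:horn}
The sorted arrays in $H(\la)$ form a convex polyhedron. A tuple of partitions $(\alpha^1,\dots,\alpha^k)$ with at most $N$ parts each lies in it if and only if $c^\la_{\alpha^1\cdots\alpha^k}>0$.
\end{thm}

In particular, if two arrays in $H(\la)$ are sorted by the same permutations, then the segment between them lies in $H(\la)$.

A \emph{solution} is a nonnegative array in $H(\la)\cap H(\mu)$. By~\eqref{eq:mon} and Theorem~\ref{thm:horn}, $x^\ba$ appears in $s_\la*s_\mu$ if and only if there is an integer solution of weight $\ba$. By convexity, every point of $N_k(s_\la*s_\mu)$ is the weight of a solution. So Theorem~\ref{thm:main} follows from the next statement.

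\begin{thm}\label{thm:int}
Suppose that $\min\{k,\ell(\la),\ell(\mu)\}\le3$. If $\ba\in\ZZ^k$ is the weight of a solution, then $x^\ba$ appears in $s_\la*s_\mu$.
\end{thm}

Appending zero vectors to the arrays, we may assume $k\ge3$ when proving it.

\section{Four variables and four rows}\label{s:counter}

The \emph{marginals} of a set $S\subset[r]\times[s]\times[k]$ are the three vectors that count its points by first, second and third coordinate. Take strictly increasing real sequences $\xi\in\RR^r$, $\eta\in\RR^s$, $\omega\in\RR^k$, and give $(i,j,l)$ the \emph{height} $\xi_i+\eta_j+\omega_l$. Let $T_-$ and $T_0$ be the sets of points of negative and of zero height.

\begin{lemma}\label{lem:pyr}
Let $\rho\in\ZZ^r$, $\kappa\in\ZZ^s$ be partitions of $n$ and let $\ba\in\ZZ_{\ge0}^k$ have sum $n$. Suppose that $\rho\cdot\xi+\kappa\cdot\eta+\ba\cdot\omega$ equals the total height of $T_-$. Then $x^\ba$ appears in $s_{\rho'}*s_\kappa$ if and only if $(\rho,\kappa,\ba)$ are the marginals of $T_-\cup M$ for some $M\subset T_0$. In that case $g(\rho',\kappa,\ba)>0$.
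\end{lemma}

\begin{proof}
We use the decomposition into irreducible $GL_r\times GL_s\times GL_k$-modules
\[
\textstyle\bigwedge^n(\CC^r\otimes\CC^s\otimes\CC^k)=\bigoplus_{\rho,\kappa,\tau}(V_\rho\otimes V_\kappa\otimes V_\tau)^{\oplus g(\rho',\kappa,\tau)}.
\]
The left side has a basis of wedge products indexed by the $n$-element sets $S$, and the torus weight of a basis vector is the triple of marginals of $S$.

If $x^\ba$ appears in $s_{\rho'}*s_\kappa$, then $(\rho,\kappa,\ba)$ is a torus weight, so some $S$ has these marginals. By hypothesis $S$ has the same total height as $T_-$, which is the least possible for any set. Hence $T_-\subset S\subset T_-\cup T_0$.

Conversely, any such $S$ is closed under decreasing a coordinate. Its wedge product is therefore killed by all raising operators. So $\ba$ is a partition and $g(\rho',\kappa,\ba)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
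Take
\[
\xi=(-10,-6,-4,-1,1,4,6,10),\quad \eta=(-8,-7,-4,-1,1,4,7,8),\quad \omega=(-3,-2,2,3).
\]
Counting gives the marginals of $T_-$:
\[
(29,25,21,16,14,9,5,1),\qquad(27,25,22,16,14,8,5,3),\qquad(39,35,25,21).
\]
We record a point of $T_0$ by its pair $(\xi_i,\eta_j)$, whose sum must be $\pm2$ or $\pm3$. Then $T_0=M_1\sqcup M_2$, where
\begin{align*}
M_1&=\{(10,-8),(6,-4),(1,1),(-4,7),(-10,8),(-6,4),(-1,-1),(4,-7)\},\\
M_2&=\{(6,-8),(1,-4),(-4,1),(-10,7),(-6,8),(-1,4),(4,-1),(10,-7)\}.
\end{align*}
Viewed as edges between the entries of $\xi$ and those of $\eta$, these pairs form a single $16$-cycle. So $M_1$ and $M_2$ are the only subsets of $T_0$ whose first two marginals both equal $(1^8)$. Their third marginals are $(1,3,3,1)$ and $(3,1,1,3)$.

The sets $T_-\cup M_1$ and $T_-\cup M_2$ thus have marginals
\[
\big(\rho,\kappa,(40,38,28,22)\big)\quad\text{and}\quad\big(\rho,\kappa,(42,36,26,24)\big).
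\]
Their average $(\rho,\kappa,\nu)$ satisfies the hypothesis of Lemma~\ref{lem:pyr} by linearity. It is not the triple of marginals of any $T_-\cup M$. This proves (a).

For (b), let
\[
M=\{(10,-8),(6,-4),(4,-1),(1,-4),(-1,-1),(-4,7),(-6,4),(-10,7)\}.
\]
Both $M$ and $T_0\setminus M$ have first marginal $(1^8)$ and third marginal $(2,2,2,2)$. Apply Lemma~\ref{lem:pyr} with the last two coordinates interchanged. It shows that $s_{\rho'}*s_\nu$ contains the monomials with exponents
\[
(28,25,24,18,14,9,7,3)\quad\text{and}\quad(28,27,22,16,16,9,5,5),
\]
but not the monomial whose exponent is their average $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
As observed in~\cite{PZ}, the problem is in \textsf{NP}: Littlewood--Richardson tableaux certify a nonzero term of~\eqref{eq:mon}.

The following problem is \textsf{NP}-complete~\cite{YHL}. Given positive integers $v_1,\dots,v_m,e$ with $\sum_j v_j+m(m+1)=me$, decide whether there are $\sigma,\tau\in S_m$ with $v_j+\sigma(j)+\tau(j)=e$ for all $j$.

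Put $\xi=\eta=(1,\dots,m)$. Let $\omega$ list the distinct values of $v_j-e$, and let $\mathbf b$ list their multiplicities. Add $((1^m),(1^m),\mathbf b)$ to the marginals of $T_-$ to obtain $(\rho,\kappa,\ba)$. This triple has polynomial size and satisfies the hypothesis of Lemma~\ref{lem:pyr}. So $x^\ba$ appears in $s_{\rho'}*s_\kappa$ exactly when some $M\subset T_0$ has marginals $((1^m),(1^m),\mathbf b)$, that is, when $\sigma$ and $\tau$ exist.
\end{proof}

\section{Fractional points and their cycles}\label{s:cycles}

\subsection{Blocks}
A tuple of Hermitian matrices is \emph{irreducible} if it has no nontrivial common invariant subspace.

\begin{lemma}\label{lem:open}
If $z\in H(\la)$ is realized by an irreducible tuple, then so is every sufficiently close array with the same total sum.
\end{lemma}

\begin{proof}
Consider the map $(U_0,\dots,U_k)\mapsto\sum_i U_iA_iU_i^*$ from tuples of unitary matrices to traceless Hermitian matrices. A Hermitian matrix orthogonal to the image of its differential at the identity commutes with every $A_i$, so it is scalar. Thus the differential is onto, and the implicit function theorem applies. Irreducibility is an open condition.
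\end{proof}

Given $z\in H(\la)$, choose a realizing tuple and split it into irreducible orthogonal summands. This partitions the positions into \emph{$\la$-blocks} $B$, and the parts of $\la$ into corresponding groups $\la_B$. We have $z|_B\in H(\la_B)$, where the matrices now have the size of the summand. Conversely, taking direct sums shows that $y\in H(\la)$ whenever $y|_B\in H(\la_B)$ for all $B$.

Let $\cA$ be either $H(\mu)$ or the set $W(\ba)$ of all arrays of a fixed weight $\ba\in\ZZ^k$. In the second case the blocks of $\cA$ are the colors. Call a position $p$ \emph{fractional} if $z_p\notin\ZZ$, and put
\[
\bx(z)=\{y:\lfloor z_p\rfloor\le y_p\le\lceil z_p\rceil\text{ for all }p\}.
\]

For $z\in H(\la)\cap\cA$, let $G(z)$ be the bipartite multigraph with one edge for each fractional position, joining its $\la$-block to its $\cA$-block. Isolated vertices are discarded. Each block has an integer sum, so all degrees are at least two. We identify a cycle $p_1,\dots,p_{2L}$ with the vector $C=e_{p_1}-e_{p_2}+\dots-e_{p_{2L}}$. By Lemma~\ref{lem:open}, adding a small linear combination of cycles to $z$ keeps it in $H(\la)\cap\cA$.

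\begin{lemma}\label{lem:round}
Let $z\in H(\la)\cap\cA$ and let $\phi,\psi$ be linear functionals. There is $z'\in H(\la)\cap\cA\cap\bx(z)$ with $\phi(z')=\phi(z)$ and $\psi(z')\ge\psi(z)$, such that either $z'$ is integral or $G(z')$ is a single cycle $C$ with $\phi(C)\ne0$. In particular, for $\phi=0$ the array $z'$ is integral.
\end{lemma}

\begin{proof}
The set $K=H(\la)\cap\cA\cap\bx(z)\cap\{\phi=\phi(z)\}$ is compact. Let $z'\in K$ be an extreme point of its convex hull at which $\psi$ is maximal. By extremality, $\phi$ is injective on the span of the cycles of $G(z')$. A graph with all degrees at least two and with cycle space of dimension at most one is empty or a single cycle.
\end{proof}

\subsection{Cutting a cycle}
For the rest of this section, suppose that $G(z)$ is a single cycle $C$. As the block sums are integers, $z=y+\theta C$ with $y$ integral and $0<\theta<1$.

\begin{lemma}\label{lem:seg}
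For every $\la$-block $B$ and every $t\in[0,1]$ we have $(y+tC)|_B\in H(\la_B)$. The same holds for $\mu$-blocks if $\cA=H(\mu)$.
\end{lemma}

\begin{proof}
Assume that $B$ is on the cycle. The set of valid $t\in[0,1]$ is closed and contains $\theta$. At a valid $t\in(0,1)$, the two fractional positions of $B$ lie in the same irreducible summand. So by Lemma~\ref{lem:open} all nearby $t$ are valid.
\end{proof}

Let $B\ne B'$ be two $\la$-blocks on the cycle, with $C|_B=e_p-e_q$ and $C|_{B'}=e_{p'}-e_{q'}$. They cut $C$ into two \emph{arcs}, one ending in $e_p-e_{q'}$ and the other in $e_{p'}-e_q$. Call $B$ and $B'$ \emph{twins} if $\{p,q\}$ and $\{p',q'\}$ have the same multiset of colors and $y_p+y_q=y_{p'}+y_{q'}$.

\begin{lemma}\label{lem:cut}
Suppose that $B$ and $B'$ are not twins, or that $p$ and $p'$ have the same color and $y_p=y_{p'}$. Then one of the two arcs $C'$ satisfies $(y+C')|_{B\cup B'}\in H(\la_B\cup\la_{B'})$. Consequently $y+C'\in H(\la)\cap\cA$. If $\cA=H(\mu)$, the same holds for $\mu$-blocks.
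\end{lemma}

\begin{proof}
The last two assertions follow from Lemma~\ref{lem:seg} and symmetry. If $p,p'$ have the same color and $y_p=y_{p'}$, then $y+e_p-e_{q'}$ is a rearrangement of $y+e_{p'}-e_{q'}$, and Lemma~\ref{lem:seg} applies. So assume that $B,B'$ are not twins.

By Lemma~\ref{lem:open}, choose $t,t'$ near $\theta$ so that $(y+tC)|_B$ and $(y+t'C)|_{B'}$ are realized by irreducible tuples $(A_i)$ and $(A_i')$, and so that their four nonintegral entries are distinct. Let $r,r'$ be the sizes of these matrices, and let $\hat z$ be the combined array on $B\cup B'$. For $0\le i\le k$ and $v\in\ZZ$, let $m_{i,v}$ and $m'_{i,v}$ be the multiplicities of $v$ as an eigenvalue of $A_i$ and $A_i'$.

\begin{claim}\label{cl:ties}
We have $\langle m,m'\rangle<(k-1)rr'$.
\end{claim}

\begin{proof}[Proof of claim]
We use the dimension count behind Katz's index of rigidity~\cite{Katz}. The two nonintegral eigenvalues of the tuple $(A_i)$ are simple. So the product of the unitary orbits of the $A_i$ has dimension $(k+1)r^2-\|m\|^2-2$. The differential of the sum map on this product has rank $r^2-1$, as in Lemma~\ref{lem:open}. Its kernel contains the $r^2-1$ directions of simultaneous conjugation. Hence $\|m\|^2\le(k-1)r^2$, and likewise $\|m'\|^2\le(k-1)r'^2$.

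By Cauchy--Schwarz, the claim can only fail if $m/r=m'/r'$. Let $f_i$ and $f_i'$ count the fractional positions of color $i$ in $B$ and $B'$. Summing over $v$ gives $f_i/r=f_i'/r'$. Since $\sum f_i=\sum f_i'=2$, we get $r=r'$, $f=f'$ and $m=m'$. Finally, $\sum\tr A_i=\sum\tr A'_i=0$ gives $y_p+y_q=y_{p'}+y_{q'}$. So $B$ and $B'$ would be twins.
\end{proof}

\begin{claim}\label{cl:move}
There are arbitrarily small $\epsilon\ne0$ with $\hat z+\epsilon(e_p-e_{q'})\in H(\la_B\cup\la_{B'})$.
\end{claim}

\begin{proof}[Proof of claim]
Put $\hat A_i=A_i\oplus A_i'$, and let $\Pi$ be the projection onto the first summand. Choose Hermitian $E_i$, commuting with $\hat A_i$ and $\Pi$, so that adding $\epsilon E_i$ to $\hat A_i$ changes $\hat z$ by $\epsilon(e_p-e_{q'})$. Then $\tr\sum E_i=0$ and $\tr(\Pi\sum E_i)=1$. Consider
\[
\Phi(U_0,\dots,U_k,\epsilon)=\sum_iU_i(\hat A_i+\epsilon E_i)U_i^*.
\]
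The two irreducible tuples have different spectra. So the only matrices commuting with all $\hat A_i$ are the combinations of $\Pi$ and $1$. It follows that the differential of $\Phi$ at $(1,\dots,1,0)$ maps onto the traceless Hermitian matrices. Every vector in its kernel is therefore tangent to a smooth curve in $\Phi^{-1}(0)$.

Let $\alpha_{i,j}$ and $\alpha'_{i,l}$ be the eigenvalues of $A_i$ and $A_i'$. Consider tuples $Z=(Z_0,\dots,Z_k)$ of complex $r\times r'$ matrices whose entries $Z_{i,jl}$, in orthonormal eigenbases of $A_i$ and $A_i'$, vanish whenever $\alpha_{i,j}=\alpha'_{i,l}$. By Claim~\ref{cl:ties}, they form a space of dimension
\[
D=(k+1)rr'-\langle m,m'\rangle>2rr'.
\]
On this space the Hermitian form $Q(Z)=\sum_{i,j,l}|Z_{i,jl}|^2(\alpha'_{i,l}-\alpha_{i,j})$ is nondegenerate. The equation $\sum_i(Z_iA_i'-A_iZ_i)=0$ defines a subspace of dimension at least $D-rr'>D/2$. So this subspace contains some $Z$ with $Q(Z)\ne0$.

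Put $\Xi_i=\left(\begin{smallmatrix}0&Z_i\\-Z_i^*&0\end{smallmatrix}\right)$. Then $(\Xi_0,\dots,\Xi_k,0)$ lies in the kernel of the differential. So $\Phi$ vanishes along a curve with $U_i(s)=1+s\Xi_i+O(s^2)$ and $\epsilon(s)=O(s^2)$. The rows and columns of $U_i(s)$ are unit vectors, which gives
\[
0=\tr(\Pi\Phi)=s^2Q(Z)+\epsilon(s)+O(s^3).
\]
Thus $\epsilon(s)\ne0$ for small $s\ne0$.
\end{proof}

At the array given by Claim~\ref{cl:move}, the entries in positions $p$ and $q$ sum to $y_p+y_q+\epsilon$. Apply Lemma~\ref{lem:round} on $B\cup B'$, with $\cA=H(\la_B\cup\la_{B'})$, $\phi=0$, and $\psi$ equal to this sum times the sign of $\epsilon$. We get an integer array in the box, with the same total sum, whose entries at $p$ and $q$ do not sum to $y_p+y_q$. The only such arrays are $y+e_p-e_{q'}$ and $y+e_{p'}-e_q$.
\end{proof}

\subsection{Where to cut}
Let $\phi$ and $\psi$ be the sums of the entries over two disjoint sets of positions, and put $\pi=(\phi,\psi)$. Suppose that $\phi(z)\in\ZZ$ and $\phi(C)\ne0$. Write $u=\pi(C)$. Replacing $(y,C,\theta)$ by $(y+C,-C,1-\theta)$ if needed, we assume $u_1>0$. Then
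\[
w=(\theta u_1,\lfloor\theta u_2\rfloor)\in\ZZ^2,\qquad 0<w_1<u_1.
\]
Extend the list $p_1,\dots,p_{2L}$ periodically. Let $B_t$ be the block between $p_t$ and $p_{t+1}$, indexed so that it is a $\la$-block for even $t$. Define a walk in $\ZZ^2$ by
\[
\gamma(0)=0,\qquad\gamma(t)-\gamma(t-1)=(-1)^{t-1}\pi(e_{p_t}),
\]
so that $\gamma(t+2L)=\gamma(t)+u$. Call $(t,t')$ \emph{admissible} if $t\ne t'$, $t\equiv t'\pmod 2$ and $\gamma(t)-\gamma(t')\in\{0,w\}$. In that case $B_t\ne B_{t'}$. Part (a) below is in the spirit of the universal chord theorem.

\begin{lemma}\label{lem:walk}
\textup{(a)} There are even $t,t'$ with $\gamma(t)-\gamma(t')=w$.

\textup{(b)} Let $(t,t')$ be admissible, and let $C'$ be either arc between $B_t$ and $B_{t'}$. Then one of the segments $[y,y+C']$ and $[y+C',y+C]$ contains a point with $\phi=\phi(z)$ and $\psi\ge\lfloor\psi(z)\rfloor$.
\end{lemma}

\begin{proof}
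(a) Let $\Gamma$ be the polygonal curve through the points $\gamma(t)$ with $t$ even, and let $\Gamma'=\Gamma+w$. Its nonzero steps are $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. These are the edges of a triangulation of the plane, so it is enough to show that $\Gamma$ and $\Gamma'$ meet.

Suppose not. For $j\in\ZZ$, let $T(j)$ and $T'(j)$ be the ordinates of the highest points of $\Gamma$ and $\Gamma'$ with abscissa $j$. These are distinct integers. We have $T(j+u_1)=T(j)+u_2$ and $T'(j)=T(j-w_1)+w_2$. So the average of $T-T'$ over a period is $\theta u_2-w_2\in[0,1)$, and $T-T'$ takes both signs. Hence each curve has an upward vertical ray that starts on it and misses the other.

Now take the lowest point of $\Gamma\cup\Gamma'$ on some vertical line, and say that it lies on $\Gamma$. The downward ray from it also misses $\Gamma'$. Joining the two rays along $\Gamma$ gives a path from far below $\Gamma'$ to far above it that avoids $\Gamma'$. This is impossible, since $\Gamma'$ runs to infinity in both directions within a bounded distance of the line $\RR u$.

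(b) Let $h(v)=v_2-v_1u_2/u_1$, so that $h(u)=0\ge h(w)$. Modulo $u$, the vector $\pi(C')$ is $0$ or $\pm w$. So $h\ge h(w)$ along the broken line from $0$ through $\pi(C')$ to $u$. This line has a point with abscissa $w_1$, and the ordinate of that point is at least $w_2$.
\end{proof}

\section{Integer points in three variables}\label{s:var}

The next proposition contains the case $k\le3$ of Theorem~\ref{thm:int}. It holds for any $k$, and we use it again in Section~\ref{s:rows}.

\begin{prop}\label{prop:three}
Suppose that some solution of weight $\ba\in\ZZ^k$ has fractional positions in at most three colors. Then $x^\ba$ appears in $s_\la*s_\mu$.
\end{prop}

\begin{proof}
By symmetry, assume that the colors are $1,2,3$ and that $a_1\ge a_2$. Consider the solutions that are integral in all other colors and have weight $\ba+t(e_1-e_2)$ for some real $t\ge0$. Choose one, $z$, with the fewest fractional positions. If $z$ is integral, we are done by~\eqref{eq:dom}.

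Otherwise take $\cA=H(\mu)$, $\phi(z)=|z^3|$ and $\psi(z)=|z^1|$. By Lemma~\ref{lem:round}, we may assume that $G(z)$ is a single cycle $C$ of length $2L$ with $\phi(C)\ne0$. We use the notation of Section~\ref{s:cycles}.

\begin{claim}
For some admissible $(t,t')$, the blocks $B_t$ and $B_{t'}$ satisfy the hypothesis of Lemma~\ref{lem:cut}.
\end{claim}

\begin{proof}[Proof of claim]
Suppose not. Then every admissible pair gives twins.

The points $(\gamma(t),t\bmod2)$ form a walk in the hexagonal lattice, whose three edges at each vertex correspond to the colors $1,2,3$. Let $\Lambda$ be the subgraph traced by this walk. Any two visits to the same vertex give twins, so they use the same edges. Thus $\Lambda$ is connected, has all degrees at most two, and is invariant under translation by $u$. It is therefore a two-way infinite path. Every visit to a vertex uses both of its edges, so the walk never turns back.

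By Lemma~\ref{lem:walk}(a), the paths $\Lambda$ and $\Lambda+w$ share a vertex. At each shared vertex they use the same edges, so $\Lambda+w=\Lambda$. Translation by $w$ has infinite order, so it acts on $\Lambda$ as a shift. Hence there is an even $s$ such that, for all $t$, we have $\gamma(t+s)=\gamma(t)+w$ and the positions $p_{t+s}$ and $p_t$ have the same color.

Put $d_t=y_{p_{t+s}}-y_{p_t}$. Since $B_t$ and $B_{t+s}$ are twins, $d_t+d_{t+1}=0$. The sum of $d_t$ over the even $t$ in one period is zero, so all $d_t$ vanish. Then $B_t$ and $B_{t+s}$ satisfy the second hypothesis of Lemma~\ref{lem:cut}, a contradiction.
\end{proof}

By the claim and Lemmas~\ref{lem:seg} and~\ref{lem:cut}, there is an arc $C'$ such that $y$, $y+C'$ and $y+C$ are all integer solutions. By Lemma~\ref{lem:walk}(b), the segment between two consecutive ones has a point with $\phi=a_3$ and $\psi\ge a_1$.

Sort the two endpoints of this segment. This preserves their weights and does not increase their $\ell^1$-distance, which is less than $2L$. The new segment consists of solutions by Theorem~\ref{thm:horn}, and each has fewer than $2L$ fractional positions. One of them has $\phi=a_3$ and $\psi\ge a_1$, contrary to the choice of $z$.
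\end{proof}

\section{Integer points for three rows}\label{s:rows}

We now keep the weight fixed and let the three rows of $\mu$ play the part that the three colors played above.

\begin{lemma}\label{lem:good}
Let $z^*\in H(\la)\cap W(\ba)$. Let $\phi$ and $\psi$ be sums over disjoint sets of positions, with $\phi(z^*)\in\ZZ$. Then $K=H(\la)\cap W(\ba)\cap\bx(z^*)$ contains an array $z$ with $\phi(z)=\phi(z^*)$ and $\psi(z)\ge\lfloor\psi(z^*)\rfloor$ which is of one of two kinds:
\begin{enumerate}
\item[(i)] $z$ is integral;
\item[(ii)] $z=\frac12(y^++y^-)$ for integer arrays $y^\pm\in K$ with $\phi(y^\pm)=\phi(z)\mp1$, which differ in exactly four positions, two in each of two colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the arrays in $K$ that meet the conditions on $\phi$ and $\psi$, choose $z$ with the fewest fractional positions. Suppose that it is not integral. By Lemma~\ref{lem:round} with $\cA=W(\ba)$, we may assume that $G(z)$ is a single cycle $C$ with $u_1=\phi(C)>0$. This cycle passes through $L$ distinct colors.

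Suppose that $L\ge3$. Distinct $\la$-blocks on the cycle then join different pairs of colors, so no two are twins. Lemmas~\ref{lem:walk} and~\ref{lem:cut} give $\la$-blocks $B,B'$ and an arc $C'$ between them with $y+C'\in K$. Moreover, one of the segments $[y,y+C']$, $[y+C',y+C]$ has a point that meets the conditions on $\phi$ and $\psi$.

Along this segment, exactly two entries of $B\cup B'$ move, each by one unit. If they have different colors, the two endpoints on $B\cup B'$ are sorted by the same permutations. The segment then lies in $K$, by Theorem~\ref{thm:horn} on $B\cup B'$ and Lemma~\ref{lem:seg} on the other blocks. If they have the same color, the arc has only two edges. Then $\phi$ changes by at most one, so an endpoint already meets the conditions. Either way we have found an array with fewer fractional positions, a contradiction.

So $L\le2$. Now $\theta u_1\in\ZZ$ and $0<\theta u_1<u_1\le L$ force $u_1=L=2$ and $\theta=\frac12$. By Lemma~\ref{lem:seg}, we are in case (ii).
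\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
By Proposition~\ref{prop:three} and symmetry, we may assume $\ell(\mu)\le3$. Suppose that there is a solution of weight $\ba$ but $x^\ba$ does not appear. Proposition~\ref{prop:three} then gives:
\begin{equation}\label{eq:none}
\text{no solution of weight $\ba$ has fractional positions in at most three colors.}
\end{equation}

Positive semidefinite matrices whose sum has rank at most three are supported on a common three-dimensional subspace. So we may work only with arrays that have $z^i_j=0$ for $j>3$, and define $H(\mu)$ by $3\times3$ matrices. We adjoin a constant vector $z^0$, a rearrangement of $(-\mu_1,-\mu_2,-\mu_3)$, and treat it as color $0$. The entries of an array of weight $\ba$ then sum to zero.

Mark one of the three entries in each color, and suppose that the marked entries sum to zero. Let $\Delta_i$ be the absolute difference of the two unmarked entries of color $i$. Call $i$ \emph{long} if its \emph{excess} $\Delta_i-\sum_{l\ne i}\Delta_l$ is positive. At most one color is long, and for an integer array the excess is even. Traceless Hermitian $2\times2$ matrices form a Euclidean space of dimension three. So, by the polygon inequalities, the unmarked entries are the eigenvalues of $2\times2$ Hermitian matrices with sum zero if and only if no color is long. In that case the array lies in $H(\mu)$.

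\smallskip
\noindent\textbf{Step 1: two arrays with different long colors.}
The solutions of weight $\ba$ form a compact set. Let $z^*$ be an extreme point of its convex hull. It is not integral, so the graph $G(z^*)$ for $\cA=W(\ba)$ has a cycle $C$. If a $3\times3$ tuple realizing $z^*\in H(\mu)$ were irreducible, then $z^*\pm\epsilon C$ would be solutions by Lemma~\ref{lem:open}. So this tuple has a one-dimensional summand.

Rearrange each color so that this summand carries the third entry, and so that the first entry is at least the second. Unless stated otherwise, we mark the third entries. Then $\phi(z)=\sum_{i=0}^kz^i_3$ vanishes at $z^*$, and $z^*$ has no long color.

Call $z$ \emph{good} if $\phi(z)=0$ and $z$ is of kind (i) or (ii) in Lemma~\ref{lem:good}. In kind (ii) there are two \emph{active} colors. In each of them, the third entry and exactly one other entry lie in $\ZZ+\frac12$. All remaining colors are integral.

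By~\eqref{eq:none}, every good array has a long color $b$. Its excess is at least $2$ in kind (i), and is a positive integer in kind (ii). In both cases $\Delta_b\ge\frac32$. Since $z^b_2-z^b_1\le1$ on $\bx(z^*)$, it follows that $z^b_1>z^b_2$.

Take a good array $z$, with long color $b$, and put $\psi(y)=y^b_2+\sum_{i\ne b}y^i_1$. Then
\[
2\psi(z^*)=\sum_{i\ne b}\Delta_i(z^*)-\Delta_b(z^*)\ge0.
\]
Up to integer constants, $\phi$ and $\psi$ are sums over disjoint sets of positions. So Lemma~\ref{lem:good} gives a good array $\bar z$ with $\psi(\bar z)\ge0$. Its long color $\bar b$ is different from $b$, since otherwise $\psi(\bar z)<0$.

\smallskip
\noindent\textbf{Step 2: the structure of $z$ and $\bar z$.}
Both claims below also hold with the roles of $z$ and $\bar z$ exchanged.

\begin{claim}\label{cl:rigid}
For $i\ne b,\bar b$, we have $\Delta_i(z)=\frac12$ if $i$ is active in $z$, and $\Delta_i(z)=0$ otherwise. If $z$ is of kind \textup{(ii)}, its excess is $1$. We have $z^{\bar b}_1\ge z^{\bar b}_2$. The four differences
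\[
z^b_1-\bar z^b_1,\qquad \bar z^b_2-z^b_2,\qquad \bar z^{\bar b}_1-z^{\bar b}_1,\qquad z^{\bar b}_2-\bar z^{\bar b}_2
\]
are nonnegative, and each one equals $1$ if both of its terms are integers.
\end{claim}

\begin{proof}[Proof of claim]
Let $v$ be the excess of $b$ in $z$, let $R=\sum_{i\ne b,\bar b}\Delta_i(z)$, and let $h$ be the number of colors among $b,\bar b$ that are active in $z$. Define $\bar v,\bar R,\bar h$ in the same way for $\bar z$. In kind (i) we have $v\ge2$. In kind (ii) we have $v\ge1$ and $R\ge(2-h)/2$. So $v+R\ge2-h/2$, and likewise for $\bar z$. On the other hand,
\[
v+R+\bar v+\bar R=\big(\Delta_b(z)-\Delta_b(\bar z)\big)+\big(\Delta_{\bar b}(\bar z)-\Delta_{\bar b}(z)\big),
\]
which is at most the sum of the four differences. Both arrays lie in $\bx(z^*)$. So each difference is at most $1$, less $\frac12$ for each of its terms that is not an integer. The sum is thus at most $4-(h+\bar h)/2$. Equality must hold in all of these estimates, and this is the claim.
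\end{proof}

Suppose that $z=\frac12(y^++y^-)$ is of kind (ii). Name the three positions of each color $X,Y,Z$ as follows. The third one is $Z$. At $z$ we have $X<Y$ in color $b$ and $X\ge Y$ in every other color, and in color $\bar b$ the first position is $X$. By Claim~\ref{cl:rigid}, in colors $b$ and $\bar b$ the entry $X$ weakly increases and $Y$ weakly decreases from $z$ to $\bar z$.

\begin{claim}\label{cl:half}
If $z$ is of kind \textup{(ii)}, there is a color $d$ such that the following hold.
\begin{enumerate}
\item[(a)] No color has $Y-Z=1$ at $y^+$, and no color has $Z-X=1$ at $y^-$.
\item[(b)] Every color outside $\{b,\bar b,d\}$ is inactive and has three equal entries in $z$.
\item[(c)] If $d\ne b$, then color $d$ has $X\ge Y\ge Z+2$ at $y^+$, or $Z-2\ge X\ge Y$ at $y^-$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
The excess is $1$, so at $z$ the sums of $X,Y,Z$ over all colors are $(-\frac12,\frac12,0)$. In each active color, passing from $z$ to $y^+$ lowers $Z$ by $\frac12$ and raises $X$ or $Y$ by $\frac12$. By integrality, $X$ is raised in one active color and $Y$ in the other. So the sums are $(0,1,-1)$ at $y^+$ and $(-1,0,1)$ at $y^-$.

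Mark the entries $X$ of $y^+$. By~\eqref{eq:none}, some color $d_+$ is long, with excess at least $2$. Since $\sum(Y-Z)=2$, this forces $Y-Z\ge2$ in color $d_+$ and $Y\le Z$ in all other colors. Similarly, marking the entries $Y$ of $y^-$ gives a color $d_-$ with $Z-X\ge2$, while $Z\le X$ in all other colors. This proves (a).

Consider a color other than $d_\pm$. If it is inactive, it has $Y\le Z\le X$ at $z$. If it is active, then
\[
Y(z)\le Y(y^+)\le Z(y^+)=Z(y^-)-1\le X(y^-)-1\le X(z)-1.
\]
In both cases $X\ge Y$ at $z$, so $b$ is one of $d_\pm$. Write $\{d_+,d_-\}=\{b,d\}$. Outside $\{b,\bar b,d\}$, Claim~\ref{cl:rigid} now rules out the active case and gives $X=Y$, which proves (b). For (c), note that the inequality $X\ge Y$ at $z$ persists at $y^\pm$, because $X-Y$ moves only to a neighboring integer.
\end{proof}

\noindent\textbf{Step 3: the segment from $z$ to $\bar z$.}
Let $S$ consist of $b$, $\bar b$, and the colors $d$, $\bar d$ that Claim~\ref{cl:half} gives for $z$ and $\bar z$ when they are of kind (ii).

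We first show that $|S|\le3$. Otherwise $d\notin\{b,\bar b,\bar d\}$, and $\bar z^d=(x,x,x)$ for an integer $x$ by (b). An integer vector in the box with the same sum is $(x,x,x)$ or a rearrangement of $(x+1,x,x-1)$. This contradicts (c).

Outside $S$, both arrays are integral and have equal first and second entries, by Claim~\ref{cl:rigid}. They have the same weight and lie in the same box, so they agree outside $S$.

Next we show that no color has its third entry and another entry in strictly opposite orders at $z$ and $\bar z$. For colors outside $S$ this is clear, and for a color of $S\setminus\{b,\bar b\}$ it follows from (c). Suppose that it happens in color $b$ or $\bar b$. Then the two entries range over the same unit interval in $\bx(z^*)$.

If the color is inactive in both arrays, its first two entries move by opposite units by Claim~\ref{cl:rigid}. Its third entry is then a constant integer, and no reversal is possible. So by symmetry the color is active in $z$. At $z$, the entry $Z$ is at the center of the interval. The other entry is at an end of the interval and must move away from that end. If it is $X$, it is at the lower end, and $Z-X=1$ at $y^-$. If it is $Y$, it is at the upper end, and $Y-Z=1$ at $y^+$. Both contradict (a).

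Finally, in the color of $S\setminus\{b,\bar b\}$, if there is one, put the first two entries of each array in decreasing order. By (c), this creates no reversal with the third entry. In colors $b$ and $\bar b$ the first two entries are already in this order, by Step~1 and Claim~\ref{cl:rigid}.

Now $z$ and $\bar z$ are sorted by the same permutations, so the segment between them lies in $H(\la)$. Its points are nonnegative, have weight $\ba$, and satisfy $\phi=0$. The subsets of the segment on which a given color is long are open and pairwise disjoint, and the endpoints lie in different ones. So some point of the segment has no long color. This point is a solution whose fractional positions have colors in $S$, contradicting~\eqref{eq:none}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Positivity of Kronecker coefficients}\label{s:pos}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
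Take $k=\ell(\nu)$. Since $x^{p\nu}$ appears in $s_{p\la}*s_{p\mu}$, the pair $(p\la,p\mu)$ has a solution of weight $p\nu$. Dividing by $p$ gives a solution of weight $\nu$ for $(\la,\mu)$. By Theorem~\ref{thm:int}, $x^\nu$ appears in $s_\la*s_\mu$. So $g(\la,\mu,\tau)>0$ for some $\tau\succeq\nu$.

Now take $\rho,\kappa,\nu$ from Theorem~\ref{thm:counter}. By Lemma~\ref{lem:pyr}, $g(\rho',\kappa,\tau)>0$ for $\tau=(40,38,28,22)$ and for $\tau=(42,36,26,24)$. The triples with positive Kronecker coefficient are closed under addition~\cite{CHM}, so $g(2\rho',2\kappa,2\nu)>0$. But $x^\nu$ does not appear in $s_{\rho'}*s_\kappa$, so $g(\rho',\kappa,\tau)=0$ for every $\tau\succeq\nu$.
\end{proof}

Although the Newton polytope can have holes, the polytope itself always behaves well under stretching. The next statement identifies the limiting convex set studied in~\cite{PZ}. It is close in spirit to the saturation theorem for quiver semi-invariants~\cite{DW}.

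\begin{prop}
For all $\la,\mu\vdash n$ and all $k$, the polytope $N_k(s_\la*s_\mu)$ is the set of weights of solutions. In particular, $N_k(s_{p\la}*s_{p\mu})=p\,N_k(s_\la*s_\mu)$ for all $p\ge1$.
\end{prop}

\begin{proof}
One inclusion was noted in Section~\ref{s:def}. For the other, apply Lemma~\ref{lem:round} with $\cA=H(\mu)$, $\phi=0$, and $\psi$ an arbitrary linear function of the weight. It shows that no hyperplane separates the weight of a solution from $M_k(s_\la*s_\mu)$. The solutions for $(p\la,p\mu)$ are exactly $p$ times those for $(\la,\mu)$.
\end{proof}

\section{Additional remarks}\label{s:final}

\subsection{}
The sorted arrays in $H(\la)$ are the projection of a polyhedron of polynomial size, obtained by gluing $k-1$ hives~\cite{KT}. So in the range of Theorem~\ref{thm:int}, linear programming decides in polynomial time whether $x^\ba$ appears in $s_\la*s_\mu$. This contrasts with Theorem~\ref{thm:np}.

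\subsection{}
Theorem~\ref{thm:counter} shows that the bounds on $k$ and on $\ell(\mu)$ in Theorem~\ref{thm:main} are each optimal. In its two examples, the triple $(\ell(\la),\ell(\mu),k)$ equals $(30,8,4)$ and $(30,4,8)$. We have not tried to minimize $n$, and we do not know whether all three parameters can equal four at once.

\smallskip
\noindent\textbf{Open problem.} Does $s_\la*s_\mu(x_1,x_2,x_3,x_4)$ have SNP whenever $\ell(\la),\ell(\mu)\le4$?

\end{document}
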